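\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\De}{\Delta}

\begin{document}
\title{\bf The range of masses for normalized solutions of a coupled Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study positive solutions $(\la_1,\la_2,u,v)$ of
\[
-\De u+\la_1u=\mu_1u^3+\be uv^2,\qquad -\De v+\la_2v=\mu_2v^3+\be u^2v\qquad\text{in }\R^3
\]
with $\int u^2=a^2$ and $\int v^2=b^2$, where $\mu_1\ge\mu_2>0$ and $\be>0$. We prove that solutions exist for all $a,b>0$ if and only if $\be\notin[\tau_0\mu_2,\tau_0\mu_1]$, where $\tau_0$ is the constant introduced by Bartsch, Zhong and Zou. In the interior of this interval there is a threshold for $a/b$, with at least two solutions below it, at least one at it, and none above it. We also treat the endpoints; at the lower one the result corrects the published statement. For $\be$ slightly below $\tau_0\mu_2$ there can be three solutions with the same masses, and three with the same frequencies. The proofs rest on a classification valid for all $\mu_1,\mu_2,\be>0$: every pair of positive numbers is the central value $(u(0),v(0))$ of exactly one positive radial solution.

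\medskip
\noindent{\it Key words:} Schr\"odinger system; normalized solution; global branch; uniqueness; zero energy resonance.
\end{abstract}

\section{Introduction}
Two interacting Bose--Einstein condensates, or two incoherent beams in a Kerr medium, are commonly described by
\begin{equation}\label{eq:NLS}
\begin{cases}
i\partial_t\Psi_1+\De\Psi_1+(\mu_1|\Psi_1|^2+\be|\Psi_2|^2)\Psi_1=0,\\
i\partial_t\Psi_2+\De\Psi_2+(\mu_2|\Psi_2|^2+\be|\Psi_1|^2)\Psi_2=0,
\end{cases}\qquad (x,t)\in\R^3\times\R .
\end{equation}
Throughout this paper all interactions are attractive: $\mu_1,\mu_2,\be>0$. A standing wave $(e^{i\la_1t}u,e^{i\la_2t}v)$ solves \eqref{eq:NLS} when
\begin{equation}\label{eq:system}
\begin{cases}
-\De u+\la_1u=\mu_1u^3+\be uv^2,\\
-\De v+\la_2v=\mu_2v^3+\be u^2v
\end{cases}\qquad\text{in }\R^3 .
\end{equation}
Since the flow preserves the mass of each component, one would like to prescribe
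\begin{equation}\label{eq:norm}
\int_{\R^3}u^2=a^2,\qquad \int_{\R^3}v^2=b^2
\end{equation}
and regard the frequencies $\la_1,\la_2$ as unknowns.

Bartsch, Jeanjean and Soave \cite{BJS} found positive solutions of \eqref{eq:system}--\eqref{eq:norm} by variational methods for small and for large $\be$, with bounds depending on $a$ and $b$. They asked for the optimal range of parameters. Bartsch, Zhong and Zou \cite{BZZ} observed that, by scaling, it suffices to know which values the quotient of the two $L^2$-norms takes on the positive solutions of \eqref{eq:system}. Using the fixed point index and the continua of \cite{BWW}, they obtained solutions for all masses when $\be$ lies outside an interval, and solutions for some masses when $\be$ lies inside. Jeanjean, Zhang and Zhong \cite{JZZ} later constructed normalized ground states for more general powers. These methods produce some solutions but give little control over the others, and the set of admissible masses has remained undetermined.

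We keep the scaling reduction of \cite{BZZ}, but replace the index arguments by a description of \emph{all} positive solutions. Up to translation and scaling they form a single analytic curve, parametrized by $u(0)/v(0)\in(0,\infty)$. The admissible values of $a/b$ therefore form an interval, and it remains to study the two ends of the curve.

The results are stated and compared with earlier work in Section~\ref{sec:results}. Section~\ref{sec:prelim} contains a priori estimates. In Section~\ref{sec:global} we prove the differential identity on which the paper rests and construct the curve. Its ends are analyzed in Section~\ref{sec:asympt}, and the theorems on normalized solutions are deduced in Section~\ref{sec:proofs}.

\section{Statement of results}\label{sec:results}
A \emph{positive solution} is a quadruple $(\la_1,\la_2,u,v)\in\R^2\times H^1(\R^3,\R^2)$ that solves \eqref{eq:system} with $u,v>0$. Solutions are counted up to a common translation of $u$ and $v$. Writing $|\cdot|_p$ for the $L^p$-norm, we consider the problem
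\begin{equation}\label{eq:main}
(\la_1,\la_2,u,v)\text{ is a positive solution},\qquad |u|_2=a,\quad |v|_2=b .
\end{equation}
Let $U\in H^1(\R^3)$ be the positive radial solution of $-\De U+U=U^3$. As in \cite{BZZ}, put
\begin{equation}\label{eq:tau}
\tau_0=\inf_{0\ne\phi\in \mathcal D^{1,2}(\R^3)}\frac{\int_{\R^3}|\nabla\phi|^2}{\int_{\R^3}U^2\phi^2}\in(0,1).
\end{equation}
The assumption $\mu_1\ge\mu_2$ below only fixes the order of the components.

\begin{theorem}\label{thm:main}
Let $\mu_1\ge\mu_2>0$ and $\be>0$.
\begin{itemize}
\item[\rm a)] Problem \eqref{eq:main} is solvable for all $a,b>0$ if and only if $\be\notin[\tau_0\mu_2,\tau_0\mu_1]$.
\item[\rm b)] If $\tau_0\mu_2\le\be<\tau_0\mu_1$, there is $\delta\in(0,\infty)$ such that \eqref{eq:main} is solvable if and only if $a/b\le\delta$. If moreover $\be>\tau_0\mu_2$, there are at least two solutions whenever $a/b<\delta$.
\item[\rm c)] If $\tau_0\mu_2<\be=\tau_0\mu_1$, there is $\delta\in(0,\infty)$ such that \eqref{eq:main} is solvable for $a/b<\delta$ and not solvable for $a/b>\delta$.
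\item[\rm d)] If $\tau_0\mu_2=\be=\tau_0\mu_1$, there is $\delta\in(1,\infty)$ such that \eqref{eq:main} is solvable for $\max\{a/b,b/a\}<\delta$ and not solvable for $\max\{a/b,b/a\}>\delta$.
\item[\rm e)] For all $\be,a,b>0$, problem \eqref{eq:main} has at most finitely many solutions.
\end{itemize}
\end{theorem}

\begin{remark}
(i) Existence for all masses when $\be\notin[\tau_0\mu_2,\tau_0\mu_1]$, and existence for small $a/b$ when $\tau_0\mu_2<\be\le\tau_0\mu_1$, are due to \cite[Theorem~2.1]{BZZ}. Nonexistence for large $a/b$ is given in \cite[Proposition~2.2]{BZZ} for $\mu_2\le\be\le\tau_0\mu_1$, a range that is empty unless $\mu_2\le\tau_0\mu_1$. Theorem~\ref{thm:main} extends nonexistence to the whole closed interval, shows that a single threshold separates existence from nonexistence, and adds the second solution and the finiteness.

(ii) In \cite[Theorem~2.1\,a)]{BZZ} existence for all masses is also asserted for $\be=\tau_0\mu_2$, and hence for every $\be>0$ if $\mu_1=\mu_2$. By Theorem~\ref{thm:main} this value of $\be$ has to be excluded. The discrepancy comes from \cite[Lemma~5.5, Corollary~5.6]{BZZ}, according to which $u(0)=O(\sqrt{\la_1})$ and $|u|_2\to\infty$ when $\la_2=1$ and $\la_1\to0$. Step~2 of the proof of that lemma takes a $C^2_{loc}$ limit after a dilation under which the coupling potential becomes unbounded near the origin. For $\be=\tau_0\mu_2$ we find instead that $u(0)$ has order $\la_1^{1/4}$ and that $|u|_2$ has a finite limit; see Proposition~\ref{prop:res}. Our proofs do not use the asymptotic results of \cite{BZZ}.

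(iii) The threshold $\delta$ is the supremum of the analytic function $\rho$ in \eqref{eq:rho}; we have no closed formula for it. In c) and d), that is, for the single value $\be=\tau_0\mu_1$, we do not decide whether the threshold itself is admissible.
\end{remark}

Uniqueness can fail even where all masses are admissible.

\begin{theorem}\label{thm:three}
Let $\mu_1\ge\mu_2>0$ and $\be=(\tau_0-\eta)\mu_2$ with $\eta>0$ sufficiently small.
\begin{itemize}
\item[\rm a)] If $\eta^{-6/5}\le a/b\le\eta^{-7/5}$, then \eqref{eq:main} has at least three solutions.
\item[\rm b)] If $\la_1,\la_2>0$ and $\eta^{11/2}\le\la_1/\la_2\le\eta^{9/2}$, then \eqref{eq:system} has at least three positive solutions with these frequencies.
\end{itemize}
\end{theorem}

Both theorems depend on the following classification.

\begin{theorem}\label{thm:class}
Let $\mu_1,\mu_2,\be>0$. For all $\alpha_1,\alpha_2>0$ there is exactly one positive radial solution $(\la_1,\la_2,u,v)$ with $u(0)=\alpha_1$ and $v(0)=\alpha_2$. As an element of $\R^2\times H^2(\R^3,\R^2)$ it depends analytically on $(\mu_1,\mu_2,\be,\alpha_1,\alpha_2)$.
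\end{theorem}

\begin{remark}
For prescribed equal frequencies and $\be$ outside the closed interval between $\mu_1$ and $\mu_2$, the positive solution is unique. This was conjectured by Sirakov \cite{Sir}, and proved by Wei and Yao \cite{WY} for strong coupling and by Chen, Liu, Wei and Yang \cite{CLWY} in the whole weak coupling range. See \cite{BHW} for more components. For unequal frequencies, results on existence, nonexistence and multiplicity are given in \cite{WZZ}. Theorem~\ref{thm:three}\,b) shows that the theorem of \cite{CLWY} does not extend to unequal frequencies. Theorem~\ref{thm:class} says that uniqueness always holds if one prescribes the central values instead.

Uniqueness proofs based on Pohozaev-type functions of the radius have a long history; see \cite{SW,CLWY}. Our proof is of this general kind, but it uses a different function, built from the product and the quotient of two solutions with different frequencies.
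\end{remark}

\section{Some preliminaries}\label{sec:prelim}
In Sections~\ref{sec:prelim}--\ref{sec:asympt} we do not assume $\mu_1\ge\mu_2$. Integrals without limits are over $\R^3$, and a prime denotes the derivative in $r=|x|$. When convenient we write $(u_1,u_2)=(u,v)$, $\be_{ii}=\mu_i$ and $\be_{12}=\be_{21}=\be$, so that \eqref{eq:system} reads
\[
-\De u_i+\la_iu_i=V_iu_i,\qquad V_i=\sum_j\be_{ij}u_j^2 .
\]
We use the following standard facts.
\begin{itemize}
\item[(P1)] If $\mu>0$, the inequality $-\De w\ge\mu w^3$ has no positive classical solution in $\R^3$ \cite[Theorem~8.4]{QS}.
\item[(P2)] Positive solutions are smooth and tend to $0$ at infinity. By (P1) they have $\la_1,\la_2>0$, so they decay exponentially together with their derivatives. After a common translation, $u$ and $v$ are radial and strictly decreasing \cite{BS}.
\item[(P3)] $U$ is unique, and $L=-\De+1-3U^2$ is an isomorphism from $H^2_{rad}$ to $L^2_{rad}$ \cite{Cof,Kw,Wein}. Since $U$ minimizes $\|w\|_{H^1}/|w|_4$, we have $\langle L\psi,\psi\rangle\ge0$ whenever $\int\psi U^3=0$.
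\item[(P4)] The infimum \eqref{eq:tau} is attained by a positive radial function $\Phi$ \cite[Lemma~3.4]{BZZ}, and $-\De\Phi=\tau_0U^2\Phi$.
\end{itemize}
Put $\zeta=r\Phi$. Newton's formula gives
\begin{equation}\label{eq:zeta}
\zeta(r)=\tau_0\int_0^\infty\min\{r,s\}\,U^2\zeta\,ds .
\end{equation}
Thus $\zeta$ increases to a finite limit, and we normalize $\Phi$ by $\zeta(\infty)=1$. Then $0\le1-\zeta\le Ce^{-r}$, and $\Phi$ is comparable to $(1+r)^{-1}$. In particular $\Phi\in L^4\setminus L^2$.

\begin{lemma}\label{lem:point}
For a positive radial solution put $k=\sqrt{\la_1}$ and $y=ru$.
\begin{itemize}
\item[\rm a)] The function $e^{kr}y$ is increasing, and
\begin{equation}\label{eq:lower}
e^{kr}y(r)\ge\int_0^\infty\min\{r,s\}\,e^{-ks}V_1y\,ds .
\end{equation}
\item[\rm b)] The functions $\gamma_i=-u_i'/u_i$ and $\gamma_i'$ are bounded on $[1,\infty)$.
\item[\rm c)] If $\be r^2v^2\le A$, then $|y|_\infty\le C$ and $y(r)\le C|y|_\infty e^{-kr/4}$, where $C$ depends only on $A$ and $\mu_1$.
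\end{itemize}
\end{lemma}

\begin{proof}
a) From $y''=(k^2-V_1)y$ we get $(e^{-kr}(y'+ky))'=-e^{-kr}V_1y$. Hence
\[
(e^{kr}y)'=e^{2kr}\int_r^\infty e^{-ks}V_1y\,ds\ge\int_r^\infty e^{-ks}V_1y\,ds>0 ,
\]
and \eqref{eq:lower} follows by integration.

b) By a), applied to either component, $0\le\gamma_i\le\sqrt{\la_i}+1/r$. The bound for $\gamma_i'$ follows from
\begin{equation}\label{eq:ric}
\gamma_i'+\frac2r\gamma_i-\gamma_i^2=V_i-\la_i .
\end{equation}

c) The operator $-\De+k^2-V_1$ is nonnegative because it annihilates $u>0$. Test it with the first Dirichlet eigenfunction of the ball $B_r$. As $V_1$ decreases, this gives $V_1(r)\le k^2+\pi^2/r^2$.

The function $u'^2-k^2u^2+\frac12\mu_1u^4+\be v^2u^2$ has derivative $-\frac4ru'^2+\be(v^2)'u^2\le0$ and vanishes at infinity, so it is nonnegative. With $M^2=2(\pi^2+A)$ we obtain
\[
\gamma_1^2\ge k^2-\frac{V_1+\be v^2}2\ge\frac{k^2}2-\frac{\pi^2+A}{2r^2}\ge\frac{k^2}4\qquad\text{for }r\ge M/k .
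\]
So $y(r)\le y(M/k)\frac{kr}{M}e^{-(kr-M)/2}$ for $r\ge M/k$. For $r\le M/k$ we have $\mu_1y^2\le r^2V_1\le M^2+\pi^2$. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:compact}
Consider a sequence of positive radial solutions $(\la_{i,n},u_{i,n})_{i=1,2}$ whose coefficients converge to numbers $\be_{ij}>0$, and suppose that $u_{i,n}(0)\to\alpha_i\in[0,\infty)$. Along a subsequence, $\la_{i,n}\to\la_i\ge0$, and $u_{i,n}\to u_i$ uniformly and in $C^2_{loc}$. If $\alpha_i>0$, then $u_i>0$ and $\la_i>0$. If $\la_i>0$, then
\begin{equation}\label{eq:decay}
u_{i,n}(r)\le Cu_{i,n}(0)e^{-\sqrt{\la_i}\,r/2}\qquad\text{for large }n.
\end{equation}
\end{lemma}

\begin{proof}
The maximum of $u_{i,n}$ is at the origin, so $0<\la_{i,n}\le V_{i,n}(0)\le C$. By elliptic estimates a subsequence converges in $C^2_{loc}$ to a nonnegative, radially nonincreasing solution of the limit system. If $\alpha_i>0$, then $u_i>0$ by the maximum principle and $\la_i>0$ by (P1).

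For any radial solution, the function
\[
H=\sum_i\Big(u_i'^2-\la_iu_i^2+\frac12V_iu_i^2\Big)
\]
satisfies $H'=-\frac4r\sum_iu_i'^2$. Thus $H\ge0$ for each member of the sequence, and hence for the limit. Let $c_i=\lim_{r\to\infty}u_i(r)$. As $|x|\to\infty$ the translates $u_i(\cdot+x)$ tend to $c_i$ in $C^2_{loc}$. So $u_i'\to0$ and $\la_ic_i=c_i\sum_j\be_{ij}c_j^2$. It follows that
\[
0\le H(\infty)=-\frac12\sum_{i,j}\be_{ij}c_i^2c_j^2,
\]
and all $c_i$ vanish. By monotonicity in $r$ the convergence is therefore uniform.

If $\la_i>0$, then $\la_{i,n}-V_{i,n}\ge\la_i/4$ outside a fixed ball for large $n$, and \eqref{eq:decay} follows by comparison.
\end{proof}

The behavior at $\be=\tau_0\mu_2$ will be governed by the number
\begin{equation}\label{eq:K}
K=\int(\mu_1\Phi^2+Z_0)\Phi^2,\qquad\text{where } Z_0=2\tau_0^2\mu_2\,U\,L^{-1}(\Phi^2U).
\end{equation}

\begin{lemma}\label{lem:K}
We have $K\ge(\mu_1-\tau_0^2\mu_2)\int\Phi^4$. In particular, $K>0$ if $\mu_1\ge\mu_2$.
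\end{lemma}

\begin{proof}
Let $f=\Phi^2U$ and $\psi=L^{-1}f+\frac{\int fU}{2\int U^4}\,U$. Since $LU=-2U^3$, we have $\int\psi U^3=0$. By (P3) and the Cauchy--Schwarz inequality,
\[
0\le\langle L\psi,\psi\rangle=\int fL^{-1}f+\frac{(\int\Phi^2U^2)^2}{2\int U^4}\le\int fL^{-1}f+\frac12\int\Phi^4 .\qedhere
\]
\end{proof}

\section{The global branch of solutions}\label{sec:global}
The next lemma is the main tool of the paper.

\begin{lemma}\label{lem:id}
Let $m>0$ and $p$ be smooth functions on $(0,\infty)$. Put
\[
g=-\frac{m'}m,\qquad h=rg,\qquad S=\sinh p,\qquad T=\cosh p-1,
\]
and
\begin{align*}
B&=g'+\frac{2g}r-\frac{g^2+p'^2}2,\\
E&=m\Big[\frac{p'^2}2-gSp'+T\Big(g'+\frac{2g}r+\frac4{r^2}\Big)\Big],\\
Q&=\Big(2+2T+\frac h2\Big)(rp')^2-4(h+1)S\,rp'+2(h^2+2h+4)T .
\end{align*}
Then
\begin{equation}\label{eq:id}
(mS)'\Big(p''+\frac2rp'-gp'\Big)=E'-mTB'+\frac{mQ}{r^3}.
\end{equation}
If $m'\le0$, then $Q\ge0$, and $Q>0$ wherever $p\ne0$.
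\end{lemma}

\begin{proof}
We have $S'=(1+T)p'$, $T'=Sp'$ and $(g'+2g/r)'=B'+gg'+p'p''$. Therefore $(mS)'/m=(1+T)p'-gS$ and
\begin{align*}
\frac{E'}m={}&\big((1+T)p'-gS\big)(p''-gp')-\frac g2p'^2+\Big(\frac{2g}r+\frac4{r^2}\Big)Sp'\\
&+T\Big(B'-\frac{2g^2}r-\frac{4g}{r^2}-\frac8{r^3}\Big).
\end{align*}
Subtraction gives \eqref{eq:id}.

Now let $h\ge0$. Then $Q$ is a quadratic polynomial in $rp'$ with positive leading coefficient. Since $S^2=T(T+2)$, its discriminant equals $-4$ times
\[
(4+4T+h)(h^2+2h+4)T-4(h+1)^2S^2=T\big[12T+(h-2)^2(h+2)\big].
\]
The right-hand side is nonnegative, and it is positive if $T>0$.
\end{proof}

\begin{proposition}\label{prop:unique}
Two positive radial solutions $(\la_i,u_i)_i$ and $(\tilde\la_i,\tilde u_i)_i$ with $u_i(0)=\tilde u_i(0)$ for all $i$ coincide.
\end{proposition}

\begin{proof}
For each $i$, apply Lemma~\ref{lem:id} to $m_i=u_i\tilde u_i$ and $p_i=\log(u_i/\tilde u_i)$. Then $g_i=\gamma_i+\tilde\gamma_i\ge0$, $p_i'=\tilde\gamma_i-\gamma_i$, and
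\[
\sigma_i:=m_iS_i=\tfrac12(u_i^2-\tilde u_i^2),\qquad m_iT_i=\tfrac12(u_i-\tilde u_i)^2 .
\]
Adding the equations \eqref{eq:ric} for the two solutions gives $B_i=V_i+\tilde V_i-\la_i-\tilde\la_i$, so $B_i'\le0$. Subtracting them gives, with $\ell_i=\la_i-\tilde\la_i$,
\begin{equation}\label{eq:p}
p_i''+\frac2rp_i'-g_ip_i'=\ell_i-2\sum_j\be_{ij}\sigma_j .
\end{equation}
Sum \eqref{eq:id} over $i$. Since $\be_{ij}=\be_{ji}$, the result is
\begin{equation}\label{eq:mono}
\Big(\sum_i\ell_i\sigma_i-\sum_{i,j}\be_{ij}\sigma_i\sigma_j-\sum_iE_i\Big)'=\sum_im_i\Big(\frac{Q_i}{r^3}-T_iB_i'\Big)\ge0 .
\end{equation}

As $r\to0$ we have $p_i=O(r^2)$, because the central values agree. Also $p_i',g_i=O(r)$ and $g_i'=O(1)$. Hence $\sigma_i,E_i\to0$. As $r\to\infty$, the functions $m_i$, $m_iS_i$, $m_iT_i$ tend to $0$, while $g_i,g_i',p_i'$ are bounded by Lemma~\ref{lem:point}\,b). So again $\sigma_i,E_i\to0$.

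The nondecreasing function in \eqref{eq:mono} thus vanishes at both ends, and is zero. Consequently $Q_i\equiv0$ and $p_i\equiv0$. Then $\ell_i=0$ by \eqref{eq:p}.
\end{proof}

\begin{proposition}\label{prop:nondeg}
Let $(\la_i,u_i)_i$ be a positive radial solution. Suppose that $\ell_i\in\R$ and $\phi_i\in H^2_{rad}$ satisfy
\[
(-\De+\la_i-V_i)\phi_i-2u_i\sum_j\be_{ij}u_j\phi_j+\ell_iu_i=0,\qquad\phi_i(0)=0
\]
for all $i$. Then all $\ell_i$ and $\phi_i$ vanish.
\end{proposition}

\begin{proof}
The $\phi_i$ are smooth, and $\phi_i,\phi_i'\to0$ as $r\to\infty$. Put $m_i=u_i^2$, $p_i=\phi_i/u_i$ and $\sigma_i=m_ip_i$. Then $g_i=2\gamma_i$, and \eqref{eq:p} holds again. Apply \eqref{eq:id} to $(m_i,\eps p_i)$, divide by $\eps^2$, and let $\eps\to0$ at fixed $r$. In view of \eqref{eq:ric} and $Q\ge0$ this gives
\[
\sigma_i'\Big(\ell_i-2\sum_j\be_{ij}\sigma_j\Big)\ge e_i'-\phi_i^2V_i',
\]
where
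\[
e_i=m_i\Big[\frac{p_i'^2}2-g_ip_ip_i'+\frac{p_i^2}2\Big(g_i'+\frac{2g_i}r+\frac4{r^2}\Big)\Big].
\]
As before, $\sigma_i,e_i\to0$ as $r\to0$. Since $u_ip_i'=\phi_i'+\gamma_i\phi_i$, we have $|e_i|\le C(\phi_i^2+\phi_i'^2)$ for $r\ge1$, so the same holds as $r\to\infty$. Summing over $i$ and integrating yields $\sum_i\int_0^\infty\phi_i^2|V_i'|\,dr\le0$. The $V_i$ are strictly decreasing, so $\phi_i=0$, and then $\ell_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Uniqueness is Proposition~\ref{prop:unique}. Let $\mathcal G\subset(0,\infty)^5$ be the set of parameters $(\mu_1,\mu_2,\be,\alpha_1,\alpha_2)$ for which a solution exists. It is nonempty, since $u=v=U/\sqrt2$ is a solution for $\mu_1=\mu_2=\be=1$. It is relatively closed by Lemma~\ref{lem:compact}.

To see that $\mathcal G$ is open, consider the map
\[
(\la_i,u_i)_i\longmapsto\big(-\De u_i+\la_iu_i-V_iu_i,\ u_i(0)-\alpha_i\big)_i
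\]
from $(\R\times H^2_{rad})^2$ to $(L^2_{rad}\times\R)^2$. It is a continuous polynomial in its arguments and in the parameters. At a positive solution its derivative is a compact perturbation of the isomorphism $(\ell_i,\phi_i)_i\mapsto((-\De+\la_i)\phi_i,\ell_i)_i$. The derivative is injective by Proposition~\ref{prop:nondeg}, hence invertible. The implicit function theorem gives an analytic family of zeros for nearby parameters.

These zeros are positive. Indeed, at the given solution $-\la_i$ is the lowest eigenvalue of $-\De-V_i$, and it is simple and isolated. The min-max values depend continuously on $V_i\in L^\infty$. So for nearby zeros $-\la_i$ is still the lowest eigenvalue, and its eigenfunction $u_i$ has the sign of $u_i(0)>0$.

Thus $\mathcal G=(0,\infty)^5$. By uniqueness the local analytic families agree where they overlap.
\end{proof}

\begin{remark}
The number of components played no role in this proof. Theorem~\ref{thm:class} holds for any number of equations with a symmetric matrix $(\be_{ij})$ of positive entries. For one equation, Proposition~\ref{prop:unique} and scaling give Coffman's theorem \cite{Cof} on the uniqueness of $U$.
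\end{remark}

For $t>0$ take the solution with $(u(0),v(0))=(t,1)$ and define
\begin{equation}\label{eq:rho}
\rho(t)=\frac{|u|_2}{|v|_2},\qquad\Lambda(t)=\frac{\la_1}{\la_2},\qquad \omega(t)=\max_{r>0}ru(r).
\end{equation}
The functions $\rho$ and $\Lambda$ are analytic. The function $\omega$ is continuous, because $|ru|_\infty\le C\|u\|_{H^1}$ for radial $u$. The scaling
\[
(\la_1,\la_2,u,v)\longmapsto\big(s^2\la_1,\,s^2\la_2,\,su(s\,\cdot),\,sv(s\,\cdot)\big),\qquad s>0,
\]
maps solutions to solutions and multiplies both $L^2$-norms by $s^{-1/2}$. It preserves $u(0)/v(0)$ and the three quantities in \eqref{eq:rho}. So (P2) and Theorem~\ref{thm:class} give the following.

\begin{corollary}\label{cor:corr}
The solutions of \eqref{eq:main} correspond bijectively to the roots $t\in(0,\infty)$ of $\rho(t)=a/b$. The positive solutions with given frequencies $\la_1,\la_2>0$ correspond bijectively to the roots of $\Lambda(t)=\la_1/\la_2$.
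\end{corollary}

\section{Asymptotic behavior for $t\to0$ or $t\to\infty$}\label{sec:asympt}
Exchanging the two components gives
\begin{equation}\label{eq:swap}
\rho(t;\mu_1,\mu_2)=1/\rho(1/t;\mu_2,\mu_1),
\end{equation}
so it is enough to consider $t\to0$.

Fix $\mu_1,\mu_2$, and take sequences $t=t_n\to0$ and $\be=\be_n\to\be_\infty>0$. Let $(\la,1,u,v)$ be the positive radial solution with $u(0)/v(0)=t$, scaled so that $\la_2=1$. We suppress the index $n$. All estimates are meant for large $n$, with constants $c,C>0$ independent of $n$. Put
\[
W=\frac U{\sqrt{\mu_2}},\qquad\eps=\frac{u(0)}{\Phi(0)},\qquad k=\sqrt\la,\qquad y=ru .
\]

\begin{lemma}\label{lem:ends}
We have $v\to W$ uniformly and in $L^2$, $v\le Ce^{-r/2}$, and $\eps/t\to W(0)/\Phi(0)$. Moreover:
\begin{itemize}
\item[\rm a)] If $\be_\infty>\tau_0\mu_2$, then $|u|_2\to0$.
\item[\rm b)] If $\be_\infty<\tau_0\mu_2$, then $\la\to0$ and $|u|_2\to\infty$.
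\item[\rm c)] If $\be_\infty=\tau_0\mu_2$, then $\la\to0$ and $u/\eps\to\Phi$ in $C^2_{loc}$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to argue along subsequences. Apply Lemma~\ref{lem:compact} to the solutions with central values $(t,1)$. In the limit the first component vanishes and the second is $\sqrt{\la_2}\,W(\sqrt{\la_2}\,\cdot)$, where $\sqrt{\la_2}\,W(0)=1$. After rescaling, this says $v(0)\to W(0)$. A second application of Lemma~\ref{lem:compact} gives the first assertions, and $\la\to\la_\infty\ge0$.

The bounded functions $u/\eps$ converge in $C^2_{loc}$ to a positive radial solution $\phi$ of
\[
-\De\phi+\la_\infty\phi=\be_\infty W^2\phi,\qquad\phi(0)=\Phi(0).
\]
If $\la_\infty=0$, the positivity of $\phi$ implies $-\De-\be_\infty W^2\ge0$, that is, $\be_\infty\le\tau_0\mu_2$. If $\la_\infty>0$, then \eqref{eq:decay} shows that $|u|_2\to0$ and $\phi\in H^1$, and testing with $\phi$ gives $\be_\infty>\tau_0\mu_2$. This proves a) and the claims about $\la$. In case c), $\phi=\Phi$ by uniqueness for the radial initial value problem.

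In case b), we have $\be v^2\to\be_\infty W^2$ in $L^{3/2}$. So \eqref{eq:tau} and Sobolev's inequality give $\be\int v^2u^2\le(1-c)|\nabla u|_2^2$. The equation for $u$ then yields
\[
c|\nabla u|_2^2\le\mu_1|u|_4^4\le C|u|_3^2|\nabla u|_2^2 .
\]
Hence $c\le|u|_3^3\le u(0)|u|_2^2$, and $|u|_2\to\infty$.
\end{proof}

Since $v\le Ce^{-r/2}$, Lemma~\ref{lem:point}\,c) applies with uniform constants:
\begin{equation}\label{eq:upper}
|y|_\infty\le C,\qquad y\le C|y|_\infty e^{-kr/4},\qquad |u|_2^2\le C/k .
\end{equation}

We now turn to the resonant case $\be=(\tau_0-\eta)\mu_2$ with $\eta=\eta_n\to0$. Put $D=\be v^2-\tau_0U^2$. Then
\begin{equation}\label{eq:u}
(-\De-\tau_0U^2)u+\la u=(\mu_1u^2+D)u ,
\end{equation}
and testing with $\Phi$ gives
\begin{equation}\label{eq:test}
\la\int u\Phi=\int(\mu_1u^2+D)u\Phi .
\end{equation}
Fix $\theta=1/9$, and define $c_0>0$ by $2\mu_1c_0^2=\theta(1-\theta)$.

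\begin{lemma}\label{lem:D}
\begin{itemize}
\item[\rm a)] We have $\|v-W\|_{H^2}\le C\eps^2$ and $D=-\eta U^2+\eps^2Z$, where $|Z|\le Ce^{-r/2}$ and $Z\to Z_0$ uniformly.
\item[\rm b)] If $y\le c_0$ on $[0,s]$, then
\begin{equation}\label{eq:tail}
u(r)\le C\eps(1+r)^{\theta-1}+c_0s^{\theta-1}r^{-\theta}\qquad\text{for }0<r\le s ,
\end{equation}
with $C$ independent of $s$. In particular, $|y|_\infty\le c_0$ implies $u\le C\eps(1+r)^{\theta-1}$ on $\R^3$.
\end{itemize}
\end{lemma}

\begin{proof}
a) The difference $z=v-W$ solves
\begin{equation}\label{eq:z}
\big(-\De+1-\mu_2(v^2+vW+W^2)\big)z=\be u^2v .
\end{equation}
The operator on the left converges to $L$ in norm. The right-hand side divided by $\eps^2$ converges to $\be_\infty\Phi^2W$ in $L^2$. By (P3), $z/\eps^2\to\be_\infty L^{-1}(\Phi^2W)$ in $H^2$, hence uniformly. The claims follow because $Z=\be(v+W)z/\eps^2$.

b) Choose $R$, independent of $n$, such that $\be r^2v^2\le\mu_1c_0^2$ for $r\ge R$. For $r\le R$ the estimate follows from $u\le C\eps$. On $R<r<s$ we have $-\De u\le\theta(1-\theta)r^{-2}u$, and the positive function $\bar u=C\eps r^{\theta-1}+c_0s^{\theta-1}r^{-\theta}$ satisfies the corresponding equality. So $u/\bar u$ attains its maximum over $[R,s]$ at an endpoint, where it is at most $1$ if $C$ is large. For the last claim let $s\to\infty$.
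\end{proof}

For a linear operator with a zero energy resonance, it is the square root of the eigenvalue that is proportional to a small perturbation \cite{KS}. The next result is a nonlinear version of this fact.

\begin{proposition}\label{prop:res}
Suppose that $\eta=o(\eps^2)$.
\begin{itemize}
\item[\rm a)] If $K>0$, then
\[
u\le(1+C\eps^2)\,\eps\Phi,\qquad\frac k{\eps^2}\to\frac K{4\pi},\qquad|u|_2^2\to\frac{8\pi^2}K .
\]
\item[\rm b)] If $K\le0$, then $|u|_2\to\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:D}, $|D|\le C\eps^2e^{-r/2}$ and $D/\eps^2\to Z_0$.

a) {\sc Step 1:} $\la=o(\eps^2)$.
Testing \eqref{eq:u} with $u$ and using \eqref{eq:tau}, we get $\la\int u^2\le\int(\mu_1u^2+D)u^2$. So for every $R>0$,
\[
\frac\la{\eps^2}\le C\,\frac{\int_{B_R}u^2}{\int u^2}+\mu_1\frac{u(R)^2}{\eps^2}+Ce^{-R/2}.
\]
The first term tends to $0$, since $u/\eps\to\Phi\notin L^2$. Let $n\to\infty$ and then $R\to\infty$.

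{\sc Step 2:} The function $w=u/(\eps\Phi)$ satisfies $w\le1+C\eps^2$.
We know that $w(0)=1$, that $w\to1$ locally uniformly, and that $w\le C(1+r)$. By \eqref{eq:u},
\begin{equation}\label{eq:w}
(\zeta^2w')'=\zeta^2w\,(\la-\mu_1u^2-D),
\end{equation}
and $\zeta^2w'$ vanishes at $0$ and at $\infty$. Define
\[
F(r)=\zeta^2w'-\int_r^\infty\zeta^2wD\,ds,\qquad\text{so that}\quad F'=\zeta^2w\,(\la-\mu_1u^2).
\]
By Step 1 and dominated convergence,
\[
\frac{F(R)}{\eps^2}\to-\int_0^\infty\zeta^2Z_0\,dr-\mu_1\int_0^R\zeta^2\Phi^2\,dr .
\]
The right-hand side tends to $-K/4\pi<0$ as $R\to\infty$. Fix $R$ for which it is negative.

Since $u$ decreases, $F'$ changes sign at most once, and only from negative to positive. As $F(R)<0=F(\infty)$, we conclude that $F\le0$ on $[R,\infty)$. Hence $w'\le C\eps^2e^{-r/4}$ there. On $[0,R]$, integrating \eqref{eq:w} gives $|w'|\le C\eps^2$. This proves Step 2.

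{\sc Step 3:} The functions $Y(s)=y(s/k)/\eps$ converge to $e^{-s}$ on $(0,\infty)$.
By Step 2 and \eqref{eq:upper}, $Y\le1+o(1)$ and $Y\le Ce^{-s/4}$. Moreover,
\[
Y''=\big(1-k^{-2}V_1(s/k)\big)Y,\qquad 0\le k^{-2}V_1(s/k)\le C\eps^2s^{-2}+Ck^{-2}e^{-s/k}.
\]
So along subsequences $Y$ converges locally uniformly on $(0,\infty)$ to a bounded solution of $Y''=Y$. The limit is $\kappa e^{-s}$ with $\kappa\le1$. For any fixed $R'$, Lemma~\ref{lem:point}\,a) gives $e^sY(s)\ge y(R')/\eps\to\zeta(R')$. Hence $\kappa=1$.

By Step 3 and dominated convergence,
\[
\la\int u\Phi=4\pi\eps k\,(1+o(1)),\qquad|u|_2^2=\frac{2\pi\eps^2}k\,(1+o(1)).
\]
By Step 2 and dominated convergence, the right-hand side of \eqref{eq:test} is $\eps^3(K+o(1))$. This proves a).

b) Suppose that $|u|_2\le C$ along a subsequence. Then $r^3u^2\le C$ by monotonicity, so $y^3\le Cu(0)\to0$. By Lemma~\ref{lem:D}\,b), $u^3\Phi\le C\eps^3(1+r)^{3\theta-4}$, and this weight is integrable on $\R^3$. So the right-hand side of \eqref{eq:test} is again $\eps^3(K+o(1))$.

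By Lemma~\ref{lem:point}\,a), $y\ge c\eps e^{-kr}$ for $r\ge1$. Hence $\la\int u\Phi\ge c\eps k$ and $|u|_2^2\ge c\eps^2/k$. Since $K\le0$, the first inequality forces $k=o(\eps^2)$. The second then gives $|u|_2\to\infty$, a contradiction.
\end{proof}

When $K>0$ we put $\rho_*=\big(8\pi^2\mu_2/(K|U|_2^2)\big)^{1/2}$. We also need to know from which side this limit is approached.

\begin{lemma}\label{lem:log}
If $\be=\tau_0\mu_2$ and $K>0$, then $\rho(t)>\rho_*$ for all small $t$.
\end{lemma}

\begin{proof}
Take any sequence $t\to0$, with $\eta=0$. By Proposition~\ref{prop:res} and \eqref{eq:upper},
\[
\la\int_0^\infty\zeta^2w\,dr\le Ck\le C\eps^2 .
\]
So \eqref{eq:w} extends the bound $|w'|\le C\eps^2$ from $[0,R]$ to $[0,\infty)$. It follows that $|w-1|\le C\eps^2r$ and $|u/\eps-\Phi|_\infty\le C\eps^2$. Then \eqref{eq:z} gives $z/\eps^2=\be L^{-1}(\Phi^2W)+O(\eps^2)$ in $H^2$, whence $|Z-Z_0|_1\le C\eps^2$. Together with $w\le1+C\eps^2$ and \eqref{eq:test}, this yields
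\begin{equation}\label{eq:sharp}
\la\int u\Phi\le\eps^3(K+C\eps^2).
\end{equation}

Next we use \eqref{eq:lower}, with $V_1=\be v^2+\mu_1u^2$. Since
\[
e^{-ks}\be v^2y=\eps\tau_0U^2\zeta+O(\eps^3e^{-s/4}),
\]
the term $\be v^2$ contributes at least $(1-C\eps^2)\eps\zeta(r)$, by \eqref{eq:zeta}. We have $y\ge c\eps$ on $[1,1/k]$. So for $r\ge1/k$ the term $\mu_1u^2$ contributes at least $c\int_1^{1/k}y^3s^{-1}ds\ge c\eps^3|\log k|$. Thus
\[
y\ge\eps e^{-kr}\Big[(1-C\eps^2)\zeta+c\eps^2|\log k|\,\mathbf 1_{\{r\ge1/k\}}\Big].
\]
Because $\zeta\ge1-Ce^{-r}$, $k\le C\eps^2$ and $|\log k|\to\infty$, integration gives
\[
\la\int u\Phi\ge4\pi\eps k,\qquad|u|_2^2\ge\frac{2\pi\eps^2}k\big(1+c\eps^2|\log k|\big).
\]
By \eqref{eq:sharp}, $4\pi k\le\eps^2(K+C\eps^2)$. Hence $|u|_2^2\ge\frac{8\pi^2}K(1+c\eps^2|\log k|)$ with a smaller $c$. The lemma follows, since $|v|_2^2=|W|_2^2+O(\eps^2)$.
\end{proof}

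\begin{corollary}\label{cor:rho}
For fixed $\mu_1,\mu_2,\be>0$,
\[
\lim_{t\to0}\rho(t)=\begin{cases}
0&\text{if }\be>\tau_0\mu_2,\\
\rho_*&\text{if }\be=\tau_0\mu_2\text{ and }K>0,\\
\infty&\text{otherwise.}
\end{cases}
\]
For every $q\in(0,\infty)$, the roots of $\rho(t)=q$ lie in a compact subset of $(0,\infty)$.
\end{corollary}

\begin{proof}
The limits follow from Lemma~\ref{lem:ends} and Proposition~\ref{prop:res}. With Lemma~\ref{lem:log} they show that there are no roots near $0$. By \eqref{eq:swap} there are none near $\infty$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:three}}\label{sec:proofs}
From now on $\mu_1\ge\mu_2$, so $K>0$ by Lemma~\ref{lem:K}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:corr}, problem \eqref{eq:main} is solvable exactly when $a/b$ belongs to the interval $\rho((0,\infty))$. Corollary~\ref{cor:rho} and \eqref{eq:swap} give the following limits.
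\[
\begin{array}{c|c|c}
 &\rho(0+)&\rho(\infty)\\ \hline
\be<\tau_0\mu_2&\infty&0\\
\tau_0\mu_2=\be<\tau_0\mu_1&\rho_*&0\\
\tau_0\mu_2<\be<\tau_0\mu_1&0&0\\
\tau_0\mu_2<\be=\tau_0\mu_1&0&\text{finite}\\
\tau_0\mu_2=\be=\tau_0\mu_1&\rho_*&1/\rho_*\\
\be>\tau_0\mu_1&0&\infty
\end{array}
\]
In the first and last rows $\rho$ maps onto $(0,\infty)$. In the other rows $\delta:=\sup\rho$ is finite. This proves a).

In the second and third rows $\inf\rho=0$. Moreover $\delta$ exceeds both limits; in the second row this is Lemma~\ref{lem:log}. So $\delta$ is attained at some $t_0$, and the range of $\rho$ is $(0,\delta]$. In the third row every value in $(0,\delta)$ is taken on each side of $t_0$. This proves b).

In the fourth row the range is an interval with endpoints $0$ and $\delta$, which is c).

In the fifth row $\rho(1/t)=1/\rho(t)$, so $\inf\rho=1/\delta$. By Lemma~\ref{lem:log}, $\rho$ is not constant, so $\delta>1$. This proves d).

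Finally, by Corollary~\ref{cor:rho} the zeros of the analytic function $\rho-a/b$ lie in a compact subset of $(0,\infty)$. They are therefore finite in number, which proves e).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
It suffices to prove the conclusions for large $n$ along an arbitrary sequence $\eta=\eta_n\to0^+$. We use the notation of Section~\ref{sec:asympt} and examine three points of the curve. Recall that $\omega(t)=|y|_\infty$, that $\Lambda(t)=k^2$, and that $\rho(t)$ is comparable to $|u|_2$.

{\sc Step 1:} $t_1=\eta$.
Here $\eps$ is comparable to $\eta$. By \eqref{eq:test} and Lemma~\ref{lem:D}\,a),
\[
\mu_1\int u^3\Phi\ge-\int Du\Phi=\eta\eps\Big(\int U^2\Phi^2+o(1)\Big)\ge c\eta^2 .
\]
If $\omega(t_1)\le c_0$, Lemma~\ref{lem:D}\,b) would bound the left-hand side by $C\eps^3$. Hence $\omega(t_1)>c_0$.

Let $s$ be the first radius with $y(s)=c_0$. Using \eqref{eq:tail} for $r\le s$ and $y\le C$ for $r\ge s$, we find
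\[
c\eta^2\le\int u^3\Phi\le C\eps^3+C/s .
\]
Thus $s\le C\eta^{-2}$.

Integrating the equation for $u$ and using \eqref{eq:upper} gives $\mu_1\int u^3\le\la\int u\le C$. If $ks<1$, then $y\ge c_0/e$ on $[s,1/k]$ by Lemma~\ref{lem:point}\,a), so $\int u^3\ge c|\log(ks)|$. In either case $ks\ge c$, and therefore $k\ge c\eta^2$. With \eqref{eq:upper} we conclude that
\[
\rho(t_1)\le C\eta^{-1},\qquad\Lambda(t_1)\ge c\eta^4 .
\]

{\sc Step 2:} $t_3=\eta^{1/3}$.
Here $\eta=o(\eps^2)$, so Proposition~\ref{prop:res}\,a) gives
\[
\omega(t_3)\le2\eps<c_0,\qquad\rho(t_3)\le C,\qquad\Lambda(t_3)\ge c\eta^{4/3}.
\]

{\sc Step 3:} An intermediate point.
By continuity there is $t_2\in(t_1,t_3)$ with $\omega(t_2)=c_0$. At this point $\eps\le C\eta^{1/3}$, and $y\le C\eps(1+r)^{1/9}$ by Lemma~\ref{lem:D}\,b). A radius $\bar r$ with $y(\bar r)=c_0$ therefore satisfies $\bar r\ge c\eps^{-9}\ge c\eta^{-3}$. Since $u$ decreases,
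\[
|u|_2^2\ge\frac{4\pi}3c_0^2\,\bar r\ge c\eta^{-3}.
\]
With \eqref{eq:upper} this gives
\[
\rho(t_2)\ge c\eta^{-3/2},\qquad\Lambda(t_2)\le C\eta^6 .
\]

For each fixed $\eta>0$, Lemma~\ref{lem:ends}\,b) gives $\rho(0+)=\infty$ and $\Lambda(0+)=0$. So for large $n$, on each of the intervals $(0,t_1)$, $(t_1,t_2)$ and $(t_2,t_3)$, the function $\rho$ takes every value in $[\eta^{-6/5},\eta^{-7/5}]$, and $\Lambda$ takes every value in $[\eta^{11/2},\eta^{9/2}]$. The theorem follows from Corollary~\ref{cor:corr}.
\end{proof}

\end{document}
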